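# Strong converse and dispersion for channels with synchronization errors and inter-symbol interference

Claude

*Autonomous unpublished manuscript*

**Abstract.** A nanopore sequencer reads DNA through a channel with both inter-symbol interference (ISI) and synchronization errors. Mao, Diggavi and Kannan proved a multi-letter formula for the capacity $C$ of such channels, assuming that the mean output length per input symbol is positive and finite. In this paper we remove that assumption, prove the strong converse, and determine the second-order term. Suppose that the logarithm of the output length has a finite moment of some order $p>2$. Then the largest code of length $n$ and error probability $\epsilon$ has size $\exp\big(nC+\sigma_\epsilon\sqrt n\,\Phi^{-1}(\epsilon)+o(\sqrt n)\big)$, where $\sigma_\epsilon^2$ is the information variance of a capacity-achieving stationary input. The expansion can fail if only the moments of order $p<2$ are finite. For the deletion channel, and for nanopore channels with linearly independent $K$-mer responses, we also show that the capacity-achieving stationary input is unique. A single positive dispersion then governs every $\epsilon$.

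## I. Introduction

In a nanopore sequencer, each measurement depends on several adjacent bases, and some measurements are skipped without notice. Mao, Diggavi and Kannan [1] modeled these effects by a channel in which every window of $K$ input symbols produces a random string and the receiver sees the concatenation. Their Theorem 1 extends Dobrushin's capacity formula [2] to this model. Stored DNA strands have limited length, so it is natural to ask how far the best code of a given length lies from capacity.

For discrete memoryless channels (DMCs), the answer is the normal approximation of Strassen [3], Hayashi [4], and Polyanskiy, Poor and Verdú [5]. Less is known under synchronization errors. Ahlswede and Wolfowitz [6] and Kozlov [7] proved a strong converse when there is no ISI and output lengths are bounded; see the survey [8]. Con and Ribeiro [9] extended the capacity theorem of [1] to input-correlated errors, under conditions that include a linear bound on the output entropy. Channels with states are treated in [10], [11]. These are first-order theorems, and [9]–[11] also cover channels outside the present model. For the binary deletion channel there are finite-length bounds [12], and the capacity has recently been approximated to within $0.01$ bit [13]. We are not aware of a second-order expansion even for that channel.

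Our first contribution is the capacity formula of [1], together with the strong converse, for every channel in the model. No condition on the output lengths is needed.

Our second and main contribution is the normal approximation. It holds under a logarithmic moment condition, which is much weaker than the hypothesis of [1]. A counterexample shows that the threshold $2$ for the order of this moment cannot be lowered.

Our third contribution concerns the nanopore and deletion channels. We bound their dispersion from below, and we prove that the optimal stationary input is unique when the $K$-mer responses are linearly independent.

The main difficulty is that no mixing property of the optimal inputs is known. We use optimality in its place. For a nearly optimal input, cutting a block in two changes the information density by much less than its typical fluctuation. Summing these changes over dyadic scales shows that the information variance is a local function of the input. Revealing block boundaries to the receiver is an old device [2], [6], [14], and we use the information-spectrum viewpoint of [15]. Other borrowed ideas are credited where they appear.

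Section II defines the model, and Section III states the results. Section IV proves the capacity formula, and Section V proves the normal approximation. Section VI treats the nanopore channel, Section VII gives the counterexample, and Section VIII lists open questions.

## II. Model, Notation and Problem formulation

### A. Channel model

Let $\mathcal X$ and $\mathcal V$ be finite alphabets with $|\mathcal X|\ge2$, and let $K\ge1$. The input is $X_1,\dots,X_n$. The *window* at time $t$ is $Y_t=X_{t-K+1}^t$, and the state is $S_t=X_{t-K+2}^t$. The initial state $S_0$ has a fixed distribution and is independent of the input.

Given the windows, the finite strings $U_1,\dots,U_n$ over $\mathcal V$ are independent, with $U_t\sim w(\cdot|Y_t)$. The receiver observes the concatenation $V^{(n)}=U_1\circ\cdots\circ U_n$. We write $|u|$ for the length of a string, and all logarithms are natural.

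In the *nanopore channel* of [1], each window is deleted with probability $d\in(0,1)$ and is otherwise sent through a DMC $\Gamma$. The *deletion channel* is the case where $K=1$ and $\Gamma$ is the identity.

Let $M^*(n,\epsilon)$ be the largest size of a code in $\mathcal X^n$ with average error probability at most $\epsilon$. Our achievability proofs bound the maximal error probability, so the results hold under either criterion. Put $C_n=\frac1n\max I(X^n;V^{(n)})$. We will use the condition

$$\sum_u w(u|y)\log^p(1+|u|)<\infty\quad\text{for every window }y.\tag{H$_p$}$$

The hypothesis of [1] implies (H$_p$) for all $p$.

### B. Block channel and notation

Let $W_n$ be the channel with $n$ windows in which the sender also chooses $S_0$. An *$n$-input* is a distribution $P$ on $\mathcal X^{n+K-1}$. We write $X\sim P$ for the word sent and $V$ for the output.

| Symbol | Meaning |
|---|---|
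| $Q_P$, $I(P)$ | output distribution and mutual information |
| $i_P$ | information density $\log\big(W_n(V\mid X)/Q_P(V)\big)$ |
| $D_P(X)$ | $\mathbb E[i_P\mid X]$, which is nonnegative |
| $Z_P$, $\mathsf v(P)$ | $Z_P=i_P-D_P(X)$ and $\mathsf v(P)=\mathbb E Z_P^2$ |
| $a_n$, $g(P)$ | $a_n=\max_P I(P)$ and the gap $g(P)=a_n-I(P)$ |

Call $\Lambda$ a *log-ratio* if $\Lambda=\log[\Pr(R|S)/q(R|S)]$ for discrete random variables $R,S$ and some conditional distribution $q$. Markov's inequality gives $\Pr(\Lambda<-t)\le e^{-t}$. The symbols $\mathcal E,\mathcal E'$ denote nonnegative variables with $\Pr(\mathcal E>t)\le e^{-t}$, which may change from line to line. Thus

$$\Lambda\ge-\mathcal E,\qquad \mathbb E|\Lambda|\le\mathbb E\Lambda+2.\tag{1}$$

If $R$ takes at most $F(S)$ values given $S$, then a uniform $q$ gives $-\log\Pr(R|S)\le\log F(S)+\mathcal E$. In particular,

$$-\mathcal E\le i_P\le-\log P(X)\le(n+K-1)\log|\mathcal X|+\mathcal E'.\tag{2}$$

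Let $\mathbf V$ be an $m$-tuple of random strings with concatenation $V$. The difference of information densities $i(X;\mathbf V)-i(X;V)$ is the log-ratio $\log[\Pr(\mathbf V|X,V)/\Pr(\mathbf V|V)]$. Hence

$$-\mathcal E\le i(X;\mathbf V)-i(X;V)\le(m-1)\log(|V|+1)+\mathcal E'.\tag{3}$$

A *partition* divides the $n$ windows into $m$ consecutive blocks, of lengths $n_j$. Block $j$ has input word $\bar X_j$, input law $P_j$ and output $\bar V_j$. We write $i_j$ and $Z_j$ for $i_{P_j}$ and $Z_{P_j}$ evaluated at $(\bar X_j,\bar V_j)$. The $\bar V_j$ are independent given $X$. For $\mathbf V=(\bar V_j)_j$ we therefore have

$$i(X;\mathbf V)=\sum_j i_j-\log\frac{\Pr(\mathbf V)}{\prod_jQ_{P_j}(\bar V_j)},\qquad I(P)\le\sum_jI(P_j).\tag{4}$$

So $a_n$ is subadditive, and we define $C=\lim a_n/n=\inf a_n/n$.

For a stationary law $\mu$ on $\mathcal X^{\mathbb Z}$, let $\mu_n$ be its marginal on $n$ windows. Again $I(\mu)=\lim I(\mu_n)/n=\inf I(\mu_n)/n$. The set of capacity-achieving stationary inputs is

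$$\Pi=\{\mu:I(\mu)=C\}=\{\mu:I(\mu_n)\ge nC\text{ for all }n\}.$$

## III. Main Results

The first theorem makes no assumption on $w$.

**Theorem 1.** *For every channel and every $\epsilon\in(0,1)$,*
$$\lim_{n\to\infty}\frac1n\log M^*(n,\epsilon)=\lim_{n\to\infty}C_n=C.$$

Let $\Phi$ be the standard normal distribution function.

**Theorem 2.** *Assume* (H$_p$) *for some $p>2$. Then $\Pi$ is nonempty and weakly compact, and $\sigma^2(\mu)=\lim_n\mathsf v(\mu_n)/n$ exists and is continuous on $\Pi$. Put $\sigma_\epsilon=\min_\Pi\sigma(\mu)$ for $\epsilon<1/2$, and $\sigma_\epsilon=\max_\Pi\sigma(\mu)$ for $\epsilon\ge1/2$. For every $\epsilon\in(0,1)$,*

$$\log M^*(n,\epsilon)=nC+\sigma_\epsilon\sqrt n\,\Phi^{-1}(\epsilon)+o(\sqrt n).\tag{5}$$

The minimum and the maximum can differ already for DMCs [3]–[5]. For the channels that motivate the model, more can be said.

**Theorem 3.** *Consider a nanopore channel, and let $q=|\mathcal X|^{K-1}$.*

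*(a) Every $\mu\in\Pi$ satisfies $\sigma^2(\mu)\ge\dfrac{C^2d^q}{q(1-d^q)}$.*

*(b) If the distributions $\Gamma(\cdot|y)$ are linearly independent, then $\Pi$ has exactly one element.*

Under (b) we have $C>0$, since otherwise every stationary law would lie in $\Pi$. Condition (b) holds in the uniform fading model of [1] whenever the $K$-mer ranges have distinct left endpoints, because $\Gamma$ then has a triangular submatrix of full rank.

**Corollary 1.** *For every $d\in(0,1)$, the deletion channel has a unique capacity-achieving stationary input. There is a constant $\sigma$ with $\sigma^2\ge dC^2/(1-d)>0$ such that, for all $\epsilon\in(0,1)$,*
$$\log M^*(n,\epsilon)=nC+\sigma\sqrt n\,\Phi^{-1}(\epsilon)+o(\sqrt n).$$

The last theorem shows that Theorem 1 admits no general rate of convergence, and that Theorem 2 is false for $p<2$.

**Theorem 4.** *Let $h$ be positive and nondecreasing, with $h(n)/\sqrt n\to\infty$ and $h(n)/n\to0$. There is a binary channel with $K=1$ such that, for every $\epsilon\in(0,1)$,*
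$$\limsup_{n\to\infty}\frac{\log M^*(n,\epsilon)-nC}{h(n)}>0.$$
*For $h(n)=\sqrt n\log(n+1)$, this channel satisfies* (H$_p$) *for every $p<2$.*

## IV. Multi-letter capacity formula and strong converse

We first bound the upper tail of the information density. For an optimal input the mean is at least $nC$, and this forces concentration.

Two classical facts are needed. By Feinstein's lemma [16], for every input distribution, every $M$ and every $t>0$, there is a code of size $M$ with maximal error probability at most

$$\Pr\big(i(X^n;V^{(n)})\le\log M+t\big)+e^{-t}.\tag{6}$$

Also, the output $Q_n^*$ of an optimal $n$-input satisfies [17]

$$D\big(W_n(\cdot|x)\,\|\,Q_n^*\big)\le a_n\quad\text{for all }x.\tag{7}$$

A code with average error $\epsilon$ has average error at most $\epsilon$ for some value of $S_0$. For any $\epsilon'>\epsilon$, at least a fraction $1-\epsilon/\epsilon'$ of its words then have error at most $\epsilon'$. In the converse proofs it therefore suffices to consider codes for $W_n$ under maximal error.

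**Lemma 1.** *Let $P$ be uniform on a code for $W_n$ of size $M$ and maximal error $\epsilon$. For any partition, all but a fraction $1/n$ of the codewords $x$ satisfy*

$$\Pr\Big(\sum_ji_j\ge\log M-2\log n\;\Big|\;X=x\Big)\ge1-\epsilon-\frac1n.\tag{8}$$

*Proof.* Regard the decoding sets as disjoint sets of tuples. At most $M/n$ of them have mass above $n/M$ under $\prod_jQ_{P_j}$. Take any other codeword. The part of its decoding set where $\sum_ji_j<\log M-2\log n$ has conditional probability at most $(M/n^2)(n/M)=1/n$. ∎

*Proof of Theorem 1.* Given $\delta>0$, fix $k$ with $a_k<k(C+\delta)$. Partition into blocks of length $k$ and at most one shorter block. By (1) and (3), for every $P$,

$$i_P\le\sum_j\log\frac{W_{n_j}(\bar V_j|\bar X_j)}{Q^*_{n_j}(\bar V_j)}+\mathcal E+\mathcal E'.$$

Given $X$, the summands are independent. They have finitely many possible laws, each integrable and with mean at most $a_{n_j}$ by (7). The law of large numbers gives

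$$\sup_P\Pr\big(i_P>n(C+\delta)\big)\to0.\tag{9}$$

Lemma 1 with one block now gives $\limsup\frac1n\log M^*(n,\epsilon)\le C$.

Next let $P$ be an optimal $n$-input. By (2) and (9), $\mathbb E(i_P/n-C)_+\to0$. Since $\mathbb E(i_P/n-C)\ge0$, it follows that $i_P/n\to C$ in $L^1$.

In the original channel, let $X^n$ have the law of an optimal $(n-K+1)$-input. Then $V^{(n)}=G\circ V$, where $G$ comes from the first $K-1$ windows. As in (3), and by (1),

$$i(X^n;V^{(n)})\ge i(X^n;V)-\mathcal E+\log\Pr\big(|G|\,\big|\,V^{(n)}\big).$$

For every integer $b\ge0$, the last term is below $-t$ with probability at most $\Pr(|G|>b)+(b+1)e^{-t}$. The laws of $|G|$ are tight in $n$, so this term is bounded in probability. By (6), every rate below $C$ is achievable.

Finally, $nC_n\le a_n$, and Fano's inequality gives $\liminf C_n\ge C$. ∎

## V. Normal approximation

In this section (H$_p$) holds. By decreasing $p$, we may assume $2<p\le3$. Put

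$$\gamma=\frac12-\frac1p,\qquad\theta=\frac{p-2}{p-1}.$$

Constants $c$ depend only on the channel and on $p$. Since $|V|+1\le n\max_t(|U_t|+1)$, we have

$$\|\log(|V|+1)\|_p\le cn^{1/p}.\tag{10}$$

The same bound holds for $V^{(n)}$.

We first show that the variance of a nearly optimal input is determined by its local statistics. We then apply the central limit theorem to about $\log n$ blocks. Lemmas 2–5 are proved in the Appendix.

### A. Existence of the limiting variance

**Lemma 2.** *For every $n$-input $P$ and every partition, the following hold.*

*(a) $nC\le a_n\le nC+cn^{1/p}$. If output lengths are bounded, $n^{1/p}$ can be replaced by $\log(n+1)$.*

*(b) $\sum_jg(P_j)\le g(P)+c\sum_jn_j^{1/p}$.*

*(c) $\mathbb E\big|i_P-\sum_ji_j\big|\le g(P)+cmn^{1/p}$.*

*(d) $\mathbb E(D_P(X)-a_n)_+\le1$ and $\mathbb E|D_P(X)-a_n|\le g(P)+2$.*

**Lemma 3.** *Every $n$-input satisfies $\|Z_P\|_p\le c\sqrt n$.*

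**Lemma 4.** *Let $T$ take finitely many values, with $T\to X\to V$ a Markov chain. Let $P_T$ be the law of $X$ given $T$, and put $\rho=\min\{\mathbb Eg(P_T)+2,\,2H(T)\}$. Then*
$$\mathbb E\big|Z_P^2-Z_{P_T}^2\big|\le cn(\rho/\sqrt n)^\theta.$$
*Moreover, $I$ and $\mathsf v$ are continuous on $n$-inputs.*

**Lemma 5.** *Let $P$ be an $n$-input and $1\le k\le n/2$. Let $\bar P^{(k)}$ be the average of its $n-k+1$ marginals on $k$ consecutive windows. Then*

$$\left|\frac{\mathsf v(P)}n-\frac{\mathsf v(\bar P^{(k)})}k\right|\le c\left[\Big(\frac{g(P)}{\sqrt n}\Big)^\theta+k^{-\gamma\theta}+\frac kn\right],\tag{11}$$

$$g(\bar P^{(k)})\le\frac{2k}ng(P)+ck^{1/p}.\tag{12}$$

These estimates identify the variance of every nearly optimal sequence of inputs.

**Lemma 6.** *The assertions about $\Pi$ and $\sigma^2(\mu)$ in Theorem 2 hold. Let $J=[\min_\Pi\sigma^2,\max_\Pi\sigma^2]$. Along any sequence of $n$-inputs with $n\to\infty$ and $g(P)=o(\sqrt n)$, the distance from $\mathsf v(P)/n$ to $J$ tends to zero.*

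*Proof.* The set $\Pi$ is closed, hence compact. For $\mu\in\Pi$, Lemma 2(a) gives $g(\mu_n)\le cn^{1/p}$. Apply (11) to $\mu_n$, for which $\bar P^{(k)}=\mu_k$. It shows that $\mathsf v(\mu_n)/n$ is a Cauchy sequence and that

$$\big|\sigma^2(\mu)-\mathsf v(\mu_k)/k\big|\le ck^{-\gamma\theta}.$$

Thus $\sigma^2$ is a uniform limit of continuous functions.

Now take a sequence as in the statement. Every subsequence has a further subsequence along which $\bar P^{(k)}$ converges for all $k$. The limits are consistent and shift-invariant, so they are the marginals of a stationary law $\mu$. By (12), $g(\mu_k)\le ck^{1/p}$, and hence $\mu\in\Pi$. In (11), let $n\to\infty$ and then $k\to\infty$. This gives $\mathsf v(P)/n\to\sigma^2(\mu)\in J$.

Applying this argument to optimal inputs shows that $\Pi$ is nonempty. ∎

### B. Achievability

Choose $\mu\in\Pi$ with $\sigma(\mu)=\sigma_\epsilon$. Put $m=\lfloor\log n\rfloor$ and $k=\lfloor n/m\rfloor-K+1$. Send $m$ independent words $\bar X_j\sim\mu_k$, followed by fewer than $m$ fixed symbols. Then

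$$V^{(n)}=G_0\circ\bar V_1\circ G_1\circ\cdots\circ\bar V_m\circ G_m,$$

where $\bar V_j$ comes from the $k$ windows inside word $j$. Apply (3), and discard the $G_j$ using (1). This gives

$$i(X^n;V^{(n)})\ge\sum_jD_{\mu_k}(\bar X_j)+\sum_jZ_j-2m\log(|V^{(n)}|+1)-\mathcal E-\mathcal E'.$$

By Lemma 2(a),(d), the first sum differs from $nC$ by $O(mn^{1/p})=o(\sqrt n)$ in $L^1$. The last three terms are $o(\sqrt n)$ in $L^1$ by (10).

The $Z_j$ are independent and centered, and $\sum_j\mathbb EZ_j^2/n\to\sigma_\epsilon^2$. Lemma 3 gives $n^{-p/2}\sum_j\mathbb E|Z_j|^p\le cm^{1-p/2}\to0$. By Lyapunov's theorem, $\sum_jZ_j/\sqrt n$ converges in law to $\mathcal N(0,\sigma_\epsilon^2)$. This includes the case $\sigma_\epsilon=0$. Now (6), with $t=\log n$, gives the lower bound in (5).

### C. Converse

Fix a real $r$. Suppose that, for infinitely many $n$, there is a code for $W_n$ with maximal error $\epsilon$ and $\log M\ge nC+r\sqrt n$. We show that $r\le\sigma_\epsilon\Phi^{-1}(\epsilon)$. This suffices, because the right side is continuous in $\epsilon$. Let $P$ be uniform on the code. Implied constants may now depend on $\epsilon$ and $r$.

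*Step 1: the gap is $O(\sqrt n)$.* Use Lemma 1 with one block. By Chebyshev's inequality, all but a fraction $1/n$ of the codewords satisfy

$$D_P(x)\ge\log M-2\log n-\left(\frac{\mathbb E[Z_P^2\mid X=x]}{1-\epsilon-1/n}\right)^{1/2}.$$

The remaining codewords have $D_P(x)\ge0$, and $\log M=O(n)$. Averaging and using Lemma 3 gives $I(P)\ge\log M-O(\sqrt n)$. Hence $g(P)=O(\sqrt n)$.

*Step 2: the average variance.* Partition into $m=\lfloor\log n\rfloor$ blocks whose lengths differ by at most one. Lemma 2(b) gives

$$\frac1m\sum_j\frac{g(P_j)}{\sqrt{n_j}}=O(m^{-1/2}).$$

So all but $o(m)$ blocks satisfy $g(P_j)\le m^{-1/4}\sqrt{n_j}$. Apply Lemma 6 to these blocks and Lemma 3 to the others. We obtain

$$\operatorname{dist}\Big(\frac1n\sum_j\mathsf v(P_j),\,J\Big)\to0.\tag{13}$$

*Step 3: the variance of a typical codeword.* Put $s^2(x)=\frac1n\sum_j\mathbb E[Z_j^2\mid X=x]$. We claim that $\operatorname{dist}(s^2(X),J)\to0$ in probability.

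Suppose not. Then, for some $\eta>0$ and along a subsequence, one of the sets $\{s^2<\min J-\eta\}$ and $\{s^2>\max J+\eta\}$ has probability at least $\eta$. Call this set $A$, and let $P'=P(\cdot|A)$.

The law $P'$ is uniform on a code with maximal error $\epsilon$ and at least $\eta M$ words. Steps 1 and 2 therefore give (13) for $P'$ as well. Apply Lemma 4 to block $j$ with $T=\mathbf 1_A(X)$. It gives

$$\big|\mathbb E[Z_j^2\mid A]-\mathsf v(P'_j)\big|\le c\,n_j^{1-\theta/2}/\eta.$$

Summing over $j$ shows that $\mathbb E[s^2(X)\mid A]$ is within $o(1)$ of $J$. This contradicts the definition of $A$.

*Step 4: conclusion.* Combine Lemma 1, Step 3, Lemma 2(a),(d) and Lemma 3, using Markov's inequality for the last two. We can choose a codeword $x$ for each $n$ such that (8) holds, $\operatorname{dist}(s^2(x),J)\to0$, and

$$\sum_jD_{P_j}(\bar x_j)\le nC+o(\sqrt n),\qquad n^{-p/2}\sum_j\mathbb E\big[|Z_j|^p\mid X=x\big]\to0.$$

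Pass to a subsequence with $s^2(x)\to s^2\in J$. Given $X=x$, the $Z_j$ are independent and centered. So $\sum_jZ_j/\sqrt n$ converges in law to $\mathcal N(0,s^2)$.

By (8), $\Pr(\mathcal N(0,s^2)\ge r')\ge1-\epsilon$ for every $r'<r$. Hence $r\le s\,\Phi^{-1}(\epsilon)\le\sigma_\epsilon\Phi^{-1}(\epsilon)$. This completes the proof of Theorem 2. ∎

## VI. Dispersion of the nanopore channel

### A. Positivity

We add deletions at a rate of order $n^{-1/2}$. This lowers the mutual information by order $\sqrt n$, but changes the output law by only a bounded $\chi^2$-divergence. The comparison is of Cramér–Rao type. Treating extra deletions as a shortening of the input is related to the fragmentation argument of [18].

*Proof of Theorem 3(a).* Let $P=\mu_n$ with $\mu\in\Pi$. Form $\lfloor n/q\rfloor$ groups of $q$ consecutive windows. Each group spans $q+1$ states, so two of them coincide, say $S_a=S_b$ with $a<b$. Choose such a pair by a fixed rule, and call windows $a+1,\dots,b$ the *loop* of the group. Removing any collection of loops leaves the window sequence of a shorter word.

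Fix $\tau>0$ and put $s=\tau/\sqrt n$. Modify the channel so that each loop is deleted outright with probability $s$, independently of everything else. Tildes refer to this modified channel.

The modified output is the output of $W_{n'}$ on a shortened word, where $\mathbb En'\le n-s\lfloor n/q\rfloor$. By data processing and Lemma 2(a),

$$\tilde I(X;V)\le H(n')+\mathbb Ea_{n'}\le nC-\tau C\sqrt n/q+O(\log n).$$

Also $\tilde{\mathbb E}\,i_P\le\tilde I(X;V)$, because the difference is a relative entropy between the two posterior laws of $X$. Since $\mathbb E\,i_P\ge nC$, we get

$$\mathbb E\,i_P-\tilde{\mathbb E}\,i_P\ge\tau C\sqrt n/q-O(\log n).\tag{14}$$

Let $L$ be the likelihood ratio of $(U_1,\dots,U_n)$ under the two channels, given $X$. A loop of length $l\le q$ contributes the factor $1-s+sd^{-l}\mathbf 1\{\text{the loop is deleted}\}$. Put $\kappa=d^{-q}-1$. Then $\mathbb E[L|X]=1$ and $\mathbb EL^2\le(1+s^2\kappa)^{n/q}\le e^{\tau^2\kappa/q}$.

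The left side of (14) therefore equals $\mathbb E[(1-L)Z_P]$, which is at most $\big(\mathsf v(P)(e^{\tau^2\kappa/q}-1)\big)^{1/2}$. Divide by $\sqrt n$, let $n\to\infty$, and then let $\tau\to0$. This gives $\sigma^2(\mu)\ge C^2/(q\kappa)$. ∎

### B. Uniqueness

For a stationary input, the surviving windows and the corresponding DMC outputs form stationary processes. We call the latter the *output process*.

If the input is ergodic, so is the output process. Indeed, the product of the input with the i.i.d. channel noise is ergodic. The output process is a factor of the system induced on the event that window $0$ survives.

The next lemma uses the Möbius map familiar from trace reconstruction [19].

**Lemma 7.** *If the distributions $\Gamma(\cdot|y)$ are linearly independent, the law of the output process determines $\mu$.*

*Proof.* Tensor powers of an injective linear map are injective. So the output law determines the law of the surviving windows $(\tilde Y_j)$.

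Let $\mathsf S$ be the unitary shift on $L^2(\mu)$. Put

$$\mathsf B=\sum_{l\ge1}(1-d)d^{l-1}\mathsf S^l=(1-d)\mathsf S(1-d\mathsf S)^{-1}.$$

Regard functions $f_0,\dots,f_r$ of the window $Y_0$ as multiplication operators. The gaps between survivors are independent and geometric, so

$$\int f_0\mathsf B^{j_1}f_1\cdots\mathsf B^{j_r}f_r\,d\mu=\mathbb E\big[f_0(\tilde Y_0)f_1(\tilde Y_{j_1})\cdots f_r(\tilde Y_{j_1+\dots+j_r})\big].$$

The spectral theorem gives

$$\|d(1-\mathsf B)\|\le\max_{|z|=1}\frac{d|1-z|}{|1-dz|}=\frac{2d}{1+d}<1.$$

Hence $\mathsf S=\sum_{j\ge0}d^j\,\mathsf B(1-\mathsf B)^j$ in operator norm. The integrals above therefore determine $\int f_0\mathsf Sf_1\cdots\mathsf Sf_r\,d\mu=\mathbb E\prod_tf_t(Y_t)$, and these determine $\mu$. ∎

The remaining step adapts Landau's argument against phase coexistence in one dimension [20]. If two optimal inputs were distinguishable, the sender could gain information by choosing when to switch between them. The receiver could locate the switches at negligible cost.

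*Proof of Theorem 3(b).* Mixing two inputs changes the mutual information from its average by at most $\log2$. Thus $I(\mu)$ is affine, and $\Pi$ is a compact face of the set of stationary laws.

Suppose that $\Pi$ has more than one element. By the Krein–Milman theorem, it contains two distinct ergodic laws $\mu$ and $\nu$. By Lemma 7, some word $b$ has different frequencies $\alpha$ and $\beta$ in their output processes. We may assume $\alpha>\beta$.

Fix $m$ and let $\ell\to\infty$. Let $T_1,\dots,T_m$ be independent and uniform on $\{\ell+1,\dots,2\ell\}$. Given these, draw independent words $\bar X_j$, with law $\mu_{T_j}$ for odd $j$ and $\nu_{T_j}$ for even $j$. Send their concatenation, which has $n=\sum_jT_j+(m-1)(K-1)$ windows.

Write $\xi=(T_j,\bar X_j)_j$. The output depends on $\xi$ only through the concatenated word. By Lemma 2(a),

$$I(\xi;V)\le H(n)+\mathbb Ea_n\le C\,\mathbb En+c\log(m\ell),\tag{15}$$

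where $c$ does not depend on $m$.

The output is $V=\bar V_1\circ G_1\circ\cdots\circ G_{m-1}\circ\bar V_m$, where $|G_j|\le K-1$. Let $\mathbf V$ be this tuple of strings. With probability $1-o(1)$, the quantity $|\bar V_j|/(1-d)$ is within $\ell^{0.6}$ of $T_j$. Hence $I(T_j;\bar V_j)\ge\frac13\log\ell$ for large $\ell$. Independence of the words and $\mu,\nu\in\Pi$ now give

$$I(\xi;\mathbf V)\ge\sum_j\big[I(T_j;\bar V_j)+I(\bar X_j;\bar V_j|T_j)\big]\ge\frac m3\log\ell+C\sum_j\mathbb ET_j.\tag{16}$$

We claim that $H(\mathbf V|V)=o(\log\ell)$. Let $e_j$ be the position in $V$ at which $\bar V_j$ ends, for $j<m$. Define

$$F(t)=\#\{\text{occurrences of }b\text{ in }V\text{ starting at or before }t\}-t(\alpha+\beta)/2.$$

Put $R=\lfloor(1-d)\ell/4\rfloor$. With probability $1-o(1)$, every $\bar V_j$ is longer than $R+|b|$.

Take $j$ odd. The string $\bar V_j$, read backward, is an initial piece of the reversed output process of $\mu$. The string $\bar V_{j+1}$, read forward, is an initial piece of the output process of $\nu$. The junction between them changes $F$ by only a bounded amount. By the pointwise ergodic theorem, there is therefore a random variable $\zeta$, tight as $\ell\to\infty$, such that

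$$F(e_j\pm t)<F(e_j)\qquad\text{for }\zeta\le t\le R.$$

For even $j$ the same holds with the inequality reversed.

Divide the output positions into consecutive intervals of length $R$, and reveal the interval containing $e_j$. It has only $O(m)$ possible values. Let $\hat e_j$ be a maximizer of $F$ on this interval for odd $j$, and a minimizer for even $j$. Then $\hat e_j-e_j$ is tight and takes $O(\ell)$ values, so its entropy is $o(\log\ell)$. The lengths $|G_j|$ have bounded entropy. This proves the claim.

Since $I(\xi;V)\ge I(\xi;\mathbf V)-H(\mathbf V|V)$, inequalities (15) and (16) give $m/3\le c$ in the limit. This is false for large $m$. ∎

## VII. Necessity of a moment condition

The counterexample inserts rare, very long bursts that imitate the output of an optimal input. Two bursts hide the segment between them, which lowers the capacity. A code that is too short to meet a burst avoids this loss.

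*Proof of Theorem 4.* We construct binary channels $w_0,w_1,\dots$ with bounded output lengths, starting from the noiseless channel $w_0$.

Given $w_{j-1}$, mark its quantities with a prime. Choose a large integer $r=r_j$, and put $u=u_j=h(r)$ and $T=\lceil2e^u\rceil$. Let $\bar Q$ be the average of $2r$ output distributions: those of $W'_1,\dots,W'_r$ under an optimal input and under the uniform input.

A *level-$j$ burst* is a concatenation of $A$ independent samples from $\bar Q$, where $A$ is uniform on $\{1,\dots,T\}$. The channel $w_j$ outputs such a burst with probability $1/r$, and otherwise acts as $w_{j-1}$.

In the limiting channel $w$, each position tosses independent coins with biases $1/r_1,1/r_2,\dots$. Its *level* is the largest index showing heads, or $0$ if there is none. It outputs a burst of that level, or its input bit if the level is $0$.

Each $r_j$ is chosen large in terms of the earlier stages. In particular, we arrange that $r_{j+1}\ge2r_j^2$, that level-$j$ bursts are shorter than $e^{2u_j}$, and that

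$$\sum_j\frac1{r_j}\le0.1,\qquad\sum_j\Big[H_b\Big(\frac1{r_j}\Big)+\frac{2u_j}{r_j}\Big]\le0.1,$$

where $H_b$ is the binary entropy function. For $h(n)=\sqrt n\log(n+1)$ and $p<2$, we have $\sum_ju_j^p/r_j<\infty$, so (H$_p$) holds.

Revealing the level and the output length of each position costs at most $0.1$ nat per position. The uniform input therefore shows that every $w_j$ has capacity at least $0.9\log2-0.1>1/2$.

*A hidden segment.* Consider $k$ uses of $w_{j-1}$ between two level-$j$ bursts, where $r/2\le k\le r$. Give the receiver the list consisting of the samples of the first burst, the true output $V$, and the samples of the second burst.

Given the length of the list, the position of $V$ is uniform on a set of some size $N$. The two sample counts are independent and uniform, so $\Pr(N\ge e^u)\ge\Pr(N\ge T/2)\ge1/2$.

Put $\iota=\log[W_k'(V|X)/\bar Q(V)]$. Compare the list with a list of independent samples from $\bar Q$, and apply Jensen's inequality to the false entries. The list carries at most

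$$\mathbb E\log(1+e^\iota/N)\le\log2+\mathbb E(\iota-\log N)_+$$

nats about $X$.

The uniform component of $\bar Q$ gives $\iota\le k\log2+\log2r\le r$, so $(\iota-u)_+\le(1-u/r)\iota_+$. The optimal component, together with (7) and (1), gives $\mathbb E\iota_+\le a_k'+\log2r+1$. Moreover, $N$ is independent of $\iota$, and $a'_k\ge r/4$. The information is therefore at most

$$\log2+\Big(1-\frac u{2r}\Big)(a'_k+\log2r+1)\le a_k'-\frac u8+\log4r+1.\tag{17}$$

*The loss of capacity.* Consider $r$ uses of $w$, and reveal which positions have level $j$ and which have a higher level. This pattern is independent of the input. A higher level occurs with probability at most $1/r$, so that case contributes at most $\log2$.

Otherwise, the level-$j$ bursts cut the block into segments that pass through $w_{j-1}$. The expected number of these bursts is at most $1$. By Lemma 2(a), the capacities of the segments sum to at most $rC'+c'\log r$ on average, where $c'$ depends only on earlier stages.

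For large $r$, with probability at least $1/30$, there is no higher level and there are exactly two level-$j$ bursts, separated by at least $r/2$ positions. Indeed, this probability tends to $1/(8e)$. In that case we use (17) for the middle segment. Since $u/\log r\to\infty$, a large choice of $r$ gives

$$rC\le a_r\le rC'-u/300.\tag{18}$$

*A short code.* By Theorem 2 for $w_{j-1}$, there is a constant $c''$, depending only on earlier stages, with the following property. For every $n$, the channel $w_{j-1}$ has a code with error at most $1/(2j)$ and $\log M\ge nC'-c''\sqrt n$. We choose $r_j$ so large that $u\ge jc''\sqrt r$.

Given $\epsilon$, take $j\ge1/\epsilon$ and $n=\lfloor\epsilon r/4\rfloor$. A level of $j$ or more occurs among $n$ positions with probability at most $2n/r\le\epsilon/2$. The same code therefore has error at most $\epsilon$ on $w$. By (18),

$$\log M^*(n,\epsilon)-nC\ge u\Big(\frac{n}{300r}-\frac1j\Big)\ge\frac{\epsilon\,h(n)}{1300}$$

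for all large $j$. ∎

## VIII. Discussion

We have proved the capacity formula and the strong converse for every channel with synchronization errors and finite ISI. The normal approximation holds throughout the class considered in [1], and under any logarithmic moment of order above $2$. For the deletion channel it has a single positive dispersion, attained by a unique stationary input. By uniqueness, that input is ergodic and is invariant under time reversal and under permutations of the alphabet.

Several questions remain. We have not decided the endpoint $p=2$. The compactness argument in Lemma 6 gives no rate for the remainder in (5), and it would be interesting to know whether the remainder is $O(\log n)$ for the deletion channel. Finally, the dispersion is given by a multi-letter formula, as the capacity is. Numerical bounds for it with the accuracy of [13] would make (5) usable at the strand lengths found in practice.

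## Appendix: Proofs for Section V

### A. A technical lemma

**Lemma 8.** *If $\|Z\|_p,\|Z'\|_p\le c\sqrt n$, then $\mathbb E|Z^2-Z'^2|\le c'n\big(\mathbb E|Z-Z'|/\sqrt n\big)^\theta$.*

*Proof.* We have $|Z^2-Z'^2|\le|Z-Z'|^\theta(|Z|+|Z'|)^{2-\theta}$. Apply Hölder's inequality, noting that $(2-\theta)/(1-\theta)=p$. ∎

### B. Proofs for Section V-A

*Proof of Lemma 2.* Concatenate two independent optimal $n$-inputs. The resulting word has $2n+K-1$ windows. By (3) with $m=3$ and by (10), $a_{2n+K-1}\ge2a_n-cn^{1/p}$. Subadditivity gives $a_{2n+K-1}\le a_{2n}+c$. Hence

$$\frac{a_n}n\le\frac{a_{2n}}{2n}+cn^{1/p-1}.$$

Summing along $n,2n,4n,\dots$ proves (a). For bounded lengths, use $\log(|V|+1)\le c\log(n+1)$ in place of (10).

By (a), $\sum_ja_{n_j}\le a_n+c\sum_jn_j^{1/p}$. Together with (4), this proves (b).

It also shows that the log-ratio in (4) has mean at most $g(P)+c\sum_jn_j^{1/p}$. Now (1), (3) and (10) give (c).

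Finally, (7) gives

$$D_P(X)\le a_n-\mathbb E\big[\log(Q_P(V)/Q_n^*(V))\mid X\big]\le a_n+\mathbb E[\mathcal E|X].$$

Since $\mathbb E[D_P(X)-a_n]=-g(P)$, both parts of (d) follow. ∎

*Proof of Lemma 3.* We combine the Efron–Stein decomposition [21] with induction over all inputs. Define

$$\alpha_n=\sup_P\|Z_P\|_p,\qquad\beta_n=\sup_P\big\|\mathbb E[Z_P^2|X]^{1/2}\big\|_p\le\alpha_n.$$

These are finite by (2). For $n\ge2$, use two blocks, of lengths $n_1=\lfloor n/2\rfloor$ and $n_2=\lceil n/2\rceil$. Put $f=i(X;\bar V_1,\bar V_2)$ and $F=f-\mathbb E[f|X]$. By (3) and (10),

$$\|Z_P-F\|_p\le cn^{1/p}.\tag{19}$$

Let $F_1=f-\mathbb E[f|X,\bar V_2]$ and $F_2=f-\mathbb E[f|X,\bar V_1]$. We have

$$f=i(X;\bar V_1)+\log\frac{W_{n_2}(\bar V_2|\bar X_2)}{\Pr(\bar V_2|\bar V_1)}.$$

Given $\bar V_1$, the pair $(\bar X_2,\bar V_2)$ is an input and output of $W_{n_2}$, with input law $P'=P_{\bar X_2|\bar V_1}$. Moreover, $F_2=Z_{P'}$. Hence

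$$\|F_2\|_p\le\alpha_{n_2},\qquad\big\|\mathbb E[F_2^2|X,\bar V_1]\big\|_{p/2}\le\beta_{n_2}^2.$$

The symmetric bounds hold for $F_1$.

By conditional independence, $F=A+F_2$, where $A=\mathbb E[F_1|X,\bar V_1]$. Orthogonality and Jensen's inequality give $\mathbb E[F^2|X]\le\mathbb E[F_1^2|X]+\mathbb E[F_2^2|X]$. Taking $L^{p/2}$ norms and using (19), we obtain

$$\beta_n\le(\beta_{n_1}^2+\beta_{n_2}^2)^{1/2}+cn^{1/p}.$$

Thus $\beta_n/\sqrt n\le\max_j\beta_{n_j}/\sqrt{n_j}+cn^{-\gamma}$. The errors have a bounded sum along any sequence of halvings, so $\beta_n\le c\sqrt n$.

For $2<p\le3$, Taylor's formula and the subadditivity of $t\mapsto t^{p-2}$ give

$$|a+b|^p\le|a|^p+p|a|^{p-2}ab+3|a|^{p-2}b^2+|b|^p.$$

Apply this with $a=A$ and $b=F_2$. The linear term has mean zero, because $\mathbb E[F_2|X,\bar V_1]=0$. Hölder's inequality gives

$$\|F\|_p^p\le\alpha_{n_1}^p+\alpha_{n_2}^p+3\alpha_{n_1}^{p-2}\beta_{n_2}^2.$$

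Suppose that $\alpha_{n_j}\le B\sqrt{n_j}$ for $j=1,2$. Since $n_j\le2n/3$, (19) yields

$$\alpha_n/\sqrt n\le\big((2/3)^{p/2-1}B^p+cB^{p-2}\big)^{1/p}+c.$$

For a large enough constant $B\ge\alpha_1$, the right side is at most $B$. This closes the induction. ∎

*Proof of Lemma 4.* The difference $i_P-i_{P_T}$ is the log-ratio $i(T;V)$. Its mean is $I(P)-\mathbb EI(P_T)\le\mathbb Eg(P_T)$. It also equals $\log\Pr(T|V)-\log\Pr(T)$. These two facts give $\mathbb E|i(T;V)|\le\rho$.

Centering given $(X,T)$ gives $\mathbb E|Z_P-Z_{P_T}|\le2\rho$. The first assertion now follows from Lemmas 3 and 8.

Two inputs at total variation distance $\delta$ can be written as $(1-\delta)R+\delta R'$ and $(1-\delta)R+\delta R''$. Apply the first assertion to each, with $H(T)=H_b(\delta)$. This proves continuity of $\mathsf v$. Continuity of $I$ follows in the same way from $0\le I(T;V)\le H_b(\delta)$. ∎

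*Proof of Lemma 5.* Let a block $B$ be divided into two blocks $B'$ and $B''$. The corresponding variables $Z$ for $B'$ and $B''$ are centered and independent given the input. Lemmas 2(c), 3 and 8 therefore give

$$\big|\mathsf v(P_B)-\mathsf v(P_{B'})-\mathsf v(P_{B''})\big|\le c|B|^{1-\theta/2}\big(g(P_B)+|B|^{1/p}\big)^\theta.\tag{20}$$

Fix a residue modulo $k$, and cut at all positions with that residue. This gives $m\le2n/k$ blocks. All have length $k$, except for at most two shorter blocks at the ends. Merge adjacent blocks in pairs, and repeat until one block remains.

After $l$ rounds, every block has length at most $k_l=2^lk\le4n$, and there are at most $4n/k_l$ blocks. By Lemma 2(b), their gaps sum to at most $g(P)+cnk_l^{1/p-1}$. By concavity of $t\mapsto t^\theta$, the errors (20) in round $l$ sum to at most

$$c\,k_l^{1-\theta/2}\Big(\frac n{k_l}\Big)^{1-\theta}\big(g(P)+nk_l^{1/p-1}\big)^\theta=cn\Big(\frac{g(P)\sqrt{k_l}}n+k_l^{-\gamma}\Big)^\theta.$$

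Summing the two geometric series over $l$ bounds the total error by $cn\big[(g(P)/\sqrt n)^\theta+k^{-\gamma\theta}\big]$. The shorter end blocks have variance at most $ck$, by Lemma 3.

Now average over the $k$ residues. Every interval of $k$ windows occurs exactly once. Let $T$ be a uniformly chosen such interval, and let $P_T$ be its marginal. We have shown that (11) holds with $\mathbb E\,\mathsf v(P_T)$ in place of $\mathsf v(\bar P^{(k)})$.

Summing Lemma 2(b) over the residues gives

$$\mathbb Eg(P_T)\le\frac{2k}ng(P)+ck^{1/p}.$$

Concavity of $I$ now proves (12). Finally, Lemma 4 gives

$$\frac1k\big|\mathbb E\,\mathsf v(P_T)-\mathsf v(\bar P^{(k)})\big|\le c\Big(\frac{g(P)\sqrt k}n+k^{-\gamma}\Big)^\theta,$$

which completes the proof of (11). ∎
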